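# Symmetric rendezvous in linear time: polynomial codes and a quadratic error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players with private labelings of $n$ locations use the same randomized strategy and try to meet. Dani, Hayes, Moore and Russell showed that in linear time they can fail with inverse-polylogarithmic probability, and asked whether inverse-polynomial is possible. We prove that $(9/2+\varepsilon)n$ steps suffice. We then show that the optimal failure probability after $\alpha n$ steps is $n^{-\alpha^{2-o(1)}}$, so independent repetition is far from optimal. The construction also gives 3-uniform Ruzsa–Szemerédi hypergraphs with polynomially many induced matchings of linear size. Finally, we prove the Anderson–Weber monotonicity conjecture for all sufficiently large $n$, and show that the optimal expected meeting time divided by $n$ converges.

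## 1. Introduction

A *schedule* is a sequence of labels in $[n]$. Two players draw schedules $x,y$ independently from a common distribution. Their labelings differ by a uniformly random permutation $\pi$, and they *meet* at step $t\ge1$ if $x_t=\pi(y_t)$. Let $E_n$ be the least possible expected meeting time. Let $F_n(T)$ be the least possible probability of not meeting within $T$ steps.

A family of schedules is *guaranteed* if any two distinct members meet for every $\pi$. A guaranteed family of size $s$ and length $T$ gives $F_n(T)\le 1/s$. It also solves the deterministic problem in which the players have distinct identifiers in $[s]$.

A *rendezvous code* [5] is a family in which, for all $x\ne y$, there are $n$ steps on which $y$ is constant and $x$ takes every label. Every rendezvous code is guaranteed.

### Previous results

Anderson and Weber [1] proved $E_n\le 0.829n$ for large $n$. They conjectured that their strategy is asymptotically optimal and that $E_n$ increases with $n$. The first conjecture was recently refuted by Du [6] and by Cembrano, Fischer and Klimm [3]. Du places $\liminf E_n/n$ and $\limsup E_n/n$ in $[0.8115,\,0.8285]$. Du also proves strict monotonicity under divisibility and leaves consecutive sizes open.

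For failure probabilities at long linear deadlines, the best results I know are those of Dani, Hayes, Moore and Russell [5]. They proved that $F_n(\alpha n)=\Omega(1)$ for $\alpha<4$, and constructed rendezvous codes of length $(4+o(1))n$ and size $\Omega(\log n)$. Repetition gives $F_n(\alpha n)\le(\log n)^{-\Omega(\alpha)}$ for $\alpha>4$, and failure probability $1/\mathrm{poly}(n)$ in $O(n\log n/\log\log n)$ steps. They asked how fast the failure probability can decay beyond $4n$ steps, and whether there are rendezvous codes of linear length and polynomial size.

### New results

**Theorem 1.** For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$, there is a rendezvous code of length at most $(9/2+\varepsilon)n$ and size at least $n^c$.

Repeating this code gives failure probability $n^{-\Omega(\alpha)}$ in $\alpha n$ steps. Our main theorem shows that the true exponent is essentially quadratic.

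**Theorem 2.** There is an absolute constant $C$ such that, for every fixed $\alpha\ge5$ and all large $n$,
$$n^{-2\alpha^2-5\alpha}\;\le\;F_n(\alpha n)\;\le\;n^{-\alpha^2\,2^{-C\sqrt{\log\alpha}}}.$$
The upper bound is attained by a guaranteed family. The lower bound holds for every $\alpha\geq 1$.

Thus the time needed to meet with probability $1-n^{-r}$ is $r^{1/2+o(1)}n$, where first $n\to\infty$ and then $r\to\infty$. The same holds for deterministic rendezvous with $n^r$ identifiers.

Rendezvous codes turn out to be closely related to Ruzsa–Szemerédi graphs. A matching in a graph or hypergraph is *induced* if its vertex set contains no other edge. It is a well-known open problem whether an $N$-vertex graph can have $N^{\Omega(1)}$ edge-disjoint induced matchings of size $\Omega(N)$ [4, §6.2]. The best known constructions have $N^{\Omega(1/\log\log N)}$ [8, 10]. I know of no earlier polynomial construction in any fixed uniformity.

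**Theorem 3.**

(a) For every $\varepsilon>0$ there is $c>0$ such that, for all large $N$, some 3-uniform hypergraph on $N$ vertices is an edge-disjoint union of at least $N^c$ induced matchings, each covering at least $(2/3-\varepsilon)N$ vertices.

(b) For every $\alpha<9/2$ there is $c>0$ such that the following holds for large $n$ and $s$. A rendezvous code of size $s$ and length $T\le\alpha n$ yields a graph on $T$ vertices with at least $cs$ edge-disjoint induced matchings, each of size at least $cn$.

So lowering the constant $9/2$ in Theorem 1 would solve the open problem for graphs.

Our last result concerns the expected time. Its proof is independent of the others.

**Theorem 4.** For all sufficiently large $n$, $E_{n+1}\ge E_n+10^{-4}$. Moreover, $E_n/n$ converges.

We do not settle monotonicity for small $n$, the value of $\lim E_n/n$, or whether $F_n(\alpha n)$ is polynomially small for $4<\alpha\le9/2$.

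## 2. From random schemes to codes

An *$(m,h)$-code* is a set of words of equal length over *tour symbols* $1,\dots,m$ and *home symbols* $H_1,\dots,H_h$, with the following property. For all distinct words $x,y$, all $\ell\in[m]$ and all $i\in[h]$, some step $t$ has $x_t=\ell$ and $y_t=H_i$. Replacing $H_1$ by the label $n$ turns an $(n,1)$-code into a rendezvous code.

A *scheme* consists of the following data:

- a finite set $X$ of *messages*;
- a finite set $A$ of *types*, with weights $w(a)\ge0$ of total $W$;
- for each $x\in X$, a coloring $c_x:A\to\{0,1,\dots,h\}$ and a random set $P_x\subseteq A$, which is either empty or of size $k$.

We require three properties.

- **(S1)** $c_x$ vanishes on $P_x$.
- **(S2)** $\Pr[a\in P_x]\le w(a)$ for all $a$ and $x$.
- **(S3)** If $P_x\neq\emptyset$ and $y\ne x$, then $c_y$ takes each of the values $1,\dots,h$ on $P_x$.

We say that the scheme *aborts* when $P_x=\emptyset$.

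**Lemma 5.** Suppose that a scheme aborts with probability at most $\delta$ for each message. Let $m,M$ be positive integers with
$$m\le(1-\delta)M-\sqrt{k|A|M}.$$
Then there is an $(m,h)$-code of size $|X|$ and length at most $WM+|A|$, in which each tour symbol occurs exactly $k$ times in each word.

*Proof.* Allot $\lceil Mw(a)\rceil$ time steps to each type $a$. Fix $x$ and draw $M$ independent copies of $P_x$. Let $N_a$ count the copies containing $a$, and let $\mu_a=\mathbb EN_a\le Mw(a)$. Since $\operatorname{Var}N_a\le\mu_a$ and $\sum_a\mu_a\le kM$,
$$\mathbb E\sum_a\bigl(N_a-\lceil Mw(a)\rceil\bigr)^+\le\sum_a\sqrt{\mu_a}\le\sqrt{k|A|M}.$$
Discard the empty copies, and for each type discard the copies in excess of its allotment. For some outcome at least $m$ copies remain. Call $m$ of them $P^1,\dots,P^m$.

Form the word of $x$ as follows. If $c_x(a)=i\ge1$, write $H_i$ at every step of type $a$. For each $\ell$ and each $a\in P^\ell$, write $\ell$ at an unused step of type $a$. This is possible by (S1). Fill the remaining steps with $H_1$. The code property is now exactly (S3). ∎

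Call a vector in $\{\pm1\}^d$ *balanced* if its coordinates sum to zero. For even $d$ and $0<\gamma<1$, there is a set $\mathcal C_\gamma$ of balanced vectors with
$$|\mathcal C_\gamma|\ge\tfrac12e^{\gamma^2d/4},\qquad |\langle x,y\rangle|\le\gamma d\quad\text{for distinct }x,y\in\mathcal C_\gamma. \tag{1}$$
To see this, choose vectors of the form $(z,-z)$ greedily. By Hoeffding's inequality, each choice excludes at most a fraction $2e^{-\gamma^2d/4}$ of such vectors.

Write $x^+=(\mathbf 1+x)/2\in\{0,1\}^d$. If $y$ is balanced, then $\langle y,x^+\rangle=\langle y,x\rangle/2$. For $\theta\in\mathbb R/\mathbb Z$, let $|\theta|_{\mathbb T}$ be its distance from $0$.

**Example.** In this language, the graphs of [8, 10] are essentially the following scheme with $h=1$ and $k=2$. Take $X=\mathcal C_\gamma$ and types $(b,r)\in\{0,1\}\times\mathbb Z_d^d$. Set $c_y(b,r)=1$ if the phase $\langle y,r\rangle/d-b/2$ is within $1/4+\gamma$ of $0$ in $\mathbb R/\mathbb Z$. Let $P_x=\{(0,r),(1,r+x^+)\}$, with $r$ uniform subject to $c_x(0,r)=0$.

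The two phases are equal for $x$. For $y\ne x$ they are within $\gamma/2$ of being antipodal. We can take $W=2/(1/2-2\gamma-1/d)$ and $d=\Theta(\log n/\log\log n)$. This gives rendezvous codes of length $(4+\varepsilon)n$ and size $n^{\Omega_\varepsilon(1/\log\log n)}$.

The loss of $\log\log n$ comes from the modulus $d$. If we shift by a random sample of $O(1)$ coordinates of $x^+$, a constant modulus suffices, but the sample is unrepresentative for some messages $y$. The next section provides a way to detect every such $y$.

## 3. Three shares and a sample

For $\lambda\ge1$ let
$$B(\lambda)=\Bigl\{s\in\mathbb Z^d:\sum_j|s_j|^{1/4}\le\lambda d\Bigr\}.$$
Since $\int_0^\infty e^{-z^{1/4}/\lambda}\,dz=24\lambda^4$,
$$|B(\lambda)|\le e^d\Bigl(\sum_{z\in\mathbb Z}e^{-|z|^{1/4}/\lambda}\Bigr)^d\le\bigl(e(1+48\lambda^4)\bigr)^d\le(4\lambda)^{4d}. \tag{2}$$

Puccetti, Rigo, Wang and Wang [11, §2] gave two triples of integer random variables with the same marginals, one summing to $0$ and the other to $1$. We use a truncated form of their example.

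**Lemma 6.** Let $K,L$ be positive integers and $d=K2^L$. For each $x\in\{\pm1\}^d$ there are random *shares* $s^0,s^1,s^2\in\mathbb Z^d$ and a random *sample* $S\subseteq[d]$ with the following properties. Here $\rho$ is the vector equal to $x^+$ on $S$ and to zero elsewhere.

1. Always $s^0+s^1+s^2+2^L\rho=x^+$.
2. The individual laws of $s^0$, $s^1$, $s^2$ and $S$ do not depend on $x$, and $\mathbb E|S|=K$.
3. For balanced $y$ and $\eta>0$, $\Pr[|\langle y,s^b\rangle|\ge\eta d]\le6/(\eta^2K)$.
4. $\Pr[s^b\notin B(2)]\le16/d$.

*Proof.* Treat the coordinates independently. For coordinate $j$, draw $Z$ with $\Pr[Z=i]=2^{-i-1}$ for $0\le i<L$ and $\Pr[Z=L]=2^{-L}$. Put $j\in S$ if $Z=L$. Set $s^2_j=-2^{Z+1}$, and define the other two shares as follows.

- If $x_j^+=0$, set $s^0_j=s^1_j=2^Z$.
- If $x^+_j=1$, let $s^0_j,s^1_j$ be the numbers $1$ and $2^{\min(Z+1,L)}$ in uniformly random order.

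In the first case the three shares sum to $0$. In the second case they sum to $1$ if $Z<L$, and to $1-2^L$ if $Z=L$. This proves part 1.

In the second case, $s^0_j$ equals $1$ with probability $1/2$. It equals $2^i$ with probability $\frac12\Pr[Z=i-1]=2^{-i-1}$ for $1\le i<L$, and it equals $2^L$ with probability $\frac12\Pr[Z\ge L-1]=2^{-L}$. So it has the law of $2^Z$, and so does $s^1_j$. This proves part 2.

The coordinates of $s^b$ are independent and identically distributed, with second moment at most $4\,\mathbb E4^Z\le6\cdot2^L$. For balanced $y$, the variable $\langle y,s^b\rangle$ therefore has mean zero and variance at most $6d^2/K$. Chebyshev's inequality gives part 3.

Finally, $\mathbb E|s^b_j|^{1/2}\le\sqrt2\sum_{i\ge0}2^{-i-1}2^{i/2}<2.5$. So $|s^b_j|^{1/4}$ has mean below $1.6$ and variance below $2.5$. Chebyshev's inequality gives part 4. ∎

Thus each share takes essentially $2^{O(d)}$ values and by itself reveals nothing about $x$. By part 1, whenever the sample badly misestimates $\langle y,x\rangle$, some share has a large inner product with $y$.

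## 4. Polynomial codes

*Proof of Theorem 1.* Fix $0<\gamma<1/100$ and an even integer $K\ge18/\gamma^3$. Put $q=3K/2$ and $d=K2^L$, where $L$ will be large. We define a scheme with $h=1$, $k=3$ and $X=\mathcal C_\gamma$.

*Types and colors.* The types are the triples $(b,s,r)\in\{0,1,2\}\times B(2)\times\mathbb Z_q^d$. The phase of such a type for $y$ is
$$\theta_y(b,r)=\frac{\langle y,r\rangle}{q}-\frac b3\in\mathbb R/\mathbb Z .$$
Set $c_y(b,s,r)=1$ if $|\langle y,s\rangle|>\gamma d$ or $|\theta_y(b,r)|_{\mathbb T}\le1/6+5\gamma$. Otherwise set it to $0$.

*The set $P_x$.* Draw $s^0,s^1,s^2,\rho$ from Lemma 6. Independently draw $r\in\mathbb Z_q^d$ uniformly subject to $|\theta_x(0,r)|_{\mathbb T}>1/6+9\gamma$. Abort unless $s^b\in B(2)$ and $|\langle x,s^b\rangle|\le\gamma d$ for each $b$. Otherwise put
$$P_x=\{(b,\;s^b,\;r+b\rho):b=0,1,2\}.$$
The probability of aborting is at most $18/(\gamma^2K)+48/d$, which is at most $2\gamma$ for large $d$.

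Suppose that a balanced $y$ satisfies $|\langle y,s^b\rangle|\le\gamma d$ for all three $b$. Take the inner product of Lemma 6(1) with $y$ and divide by $2^Lq=3d/2$. This gives
$$\left|\frac{\langle y,\rho\rangle}{q}-\frac{\langle y,x\rangle}{3d}\right|\le2\gamma. \tag{3}$$

*Property (S1).* By (3) with $y=x$, consecutive $x$-phases in $P_x$ differ by at most $2\gamma$. So all three are at distance more than $1/6+5\gamma$ from $0$. Together with the abort rule, this shows that $c_x$ vanishes on $P_x$.

*Property (S3).* Let $y\ne x$. If $|\langle y,s^b\rangle|>\gamma d$ for some $b$, then that type has color $1$. Otherwise (1) and (3) give $|\langle y,\rho\rangle|/q\le7\gamma/3$. With $\theta=\theta_y(0,r)$, the three $y$-phases are then within $5\gamma$ of $\theta$, $\theta-1/3$ and $\theta-2/3$. One of these three points is within $1/6$ of $0$, and the corresponding type has color $1$.

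*Property (S2).* The condition on $r$ holds for at least a fraction $2/3-18\gamma-1/q\ge\beta:=2/3-19\gamma$ of $\mathbb Z_q^d$. Since $r$ is independent of the shares and of $\rho$, we may take
$$w(b,s,r)=\Pr[s^b=s]\,q^{-d}/\beta .$$
This does not depend on $x$, by Lemma 6(2). The total weight is $W\le3/\beta$.

By (2), $|A|\le3(8^4q)^d$. Choose the largest $L$ for which this bound is at most $\sqrt n$. Then $d=\Theta_\gamma(\log n)$, so $|X|\ge n^{c(\gamma)}$ by (1). For large $n$, Lemma 5 applies with $m=n$ and $M=\lceil n/(1-3\gamma)\rceil$. It gives an $(n,1)$-code of length at most $3M/\beta+\sqrt n$. This is at most $(9/2+\varepsilon)n$ when $\gamma$ is small enough. ∎

*Proof of Theorem 3(a).* Take the time steps of the $(n,1)$-code just constructed as vertices. Each word gives a matching of $n$ triples, namely the positions of its tour symbols. A triple of $x$ contains a step at which $y$ is at home, so it does not lie in the vertex set of the matching of $y$. The matchings are therefore induced and edge-disjoint. Each covers $3n$ vertices. Take $n=\lfloor N/(9/2+\varepsilon)\rfloor$ and pad with isolated vertices. ∎

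*Proof of Theorem 3(b).* A *block* of a word $x$ is the set of positions of a label that occurs fewer than $n$ times in $x$. Every label occurs in every word, and $T<5n$, so each word has at least $n-4$ blocks. Let $V_x$ be their union. By the definition of a rendezvous code,
$$\text{no block of $x$ is contained in $V_y$ when }y\ne x. \tag{4}$$
Let $p_t$ be the fraction of words $y$ with $t\in V_y$. By (4), each block $e$ satisfies $\sum_{t\in e}(1-p_t)\ge1-1/s$.

Put $g(p)=\frac16+\frac{1-p}2$. Then $pg(p)\le2/9$ for all $p$, and every block satisfies
$$\sum_{t\in e}g(p_t)\ge\frac{|e|}6+\frac12-\frac1{2s}.$$
Let $n_i$ be the average number of blocks of size $i$ in a word. Summing over blocks and averaging over words gives
$$\frac{2T}9\ge\sum_tp_t\,g(p_t)\ge(n-4)\Bigl(1-\frac1{2s}\Bigr)-\frac{n_1}3-\frac{n_2}6 .$$
By (4), a singleton is a block of at most one word, so $n_1\le T/s$. Since $2\alpha/9<1$, we get $n_2\ge2cn$ for some $c=c(\alpha)>0$ when $n$ and $s$ are large. Hence at least $cs$ words have at least $cn$ blocks of size two. By (4), these blocks form the required induced matchings. ∎

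Statement (4) holds for codes of any length. For length $T=\alpha n$ with $\alpha<n$, it shows that the positions of a least-used label determine the word. So a rendezvous code has at most $(T+1)^\alpha$ words, and Theorem 2 needs a different kind of guaranteed family.

## 5. The upper bound in Theorem 2

The plan is to give each player $h$ homes. We first build $(m,h)$-codes of length $h^{1+o(1)}m$ and size $m^{h^{1-o(1)}}$. We then use the fact that $h$ distinct homes carry $h$ distinct labels for the other player. This multiplies the exponent by another factor of order $h$.

### 5.1 Producing all colors at once

Fix a large integer $D$, and put $R=2^D$ and $\Gamma=\{0,\dots,R-1\}^D$. Note that $|\Gamma+\Gamma|\le(2R)^D$. The squared norm takes at most $DR^2$ values on $\Gamma$. So, as in Behrend's construction [2], there are distinct $v_1,\dots,v_h\in\Gamma$ of equal Euclidean norm with
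$$R^{D-2}/D\le h\le R^D .$$
For $z:\Gamma\to\mathbb R^d$, extended by zero outside $\Gamma$, and for $u\in\Gamma+\Gamma$, define
$$f_u(z)=\sum_{j=1}^hz(u-v_j),\qquad g_u(z)=\sum_{j=1}^hj\,z(u-v_j).$$
Put $\Lambda=4h^2$ and $\kappa=\Lambda^{-DR^2}/40$. Given a seminorm $\|\cdot\|$ on $\mathbb R^d$, say that a pair $(f,g)$ has *slope* $i\in[h]$ if
$$\|f\|\ge\kappa\qquad\text{and}\qquad\|g-if\|<\|f\|/2 .$$
By the triangle inequality, a pair has at most one slope.

The next lemma was suggested by the device of examining the first and the last place where two words differ, which goes back to Gargano, Körner and Vaccaro [9].

**Lemma 7.** If $\max_{a}\|z(a)\|\ge1/30$, then for every $i\in[h]$ some pair $(f_u(z),g_u(z))$ has slope $i$.

*Proof.* Choose $a\in\Gamma$ maximizing $\|z(a)\|\Lambda^{\langle v_i,a\rangle}$. The exponent lies in $[0,DR^2]$ on $\Gamma$, so $\|z(a)\|\ge\Lambda^{-DR^2}/30$. Put $u=a+v_i$.

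For $j\ne i$, the integer $\langle v_i,v_i-v_j\rangle=|v_i-v_j|^2/2$ is positive. By maximality, $\|z(u-v_j)\|\le\|z(a)\|/\Lambda$. Therefore
$$\|f_u(z)\|\ge\tfrac34\|z(a)\|\ge\kappa,\qquad\|g_u(z)-if_u(z)\|\le\frac{h^2}{\Lambda}\|z(a)\|=\tfrac14\|z(a)\|<\tfrac12\|f_u(z)\|.\qquad∎$$

### 5.2 The inner code

**Proposition 8.** There is an absolute $c_0>0$ such that, for fixed $D$ and all large $m$, there is an $(m,h)$-code of length at most $15(2R)^Dm$ and size at least $m^{c_0R^D/D^2}$.

*Proof.* Fix an integer $K\ge180|\Gamma|^2h^2/\kappa^2$ and let $d=K2^L$. A message is an array $x=(x_a)_{a\in\Gamma}$ with each $x_a\in\mathcal C_{1/2}$. We also view it as a function $\Gamma\times[d]\to\{\pm1\}$. Each message $y$ defines a seminorm
$$\|s\|_y=\max_{a\in\Gamma}|\langle y_a,s\rangle|/d .$$

Given $x$, apply Lemma 6 independently to each $x_a$. This produces shares $s^b(a)$, vectors $\rho(a)$, and a combined sample $S\subseteq\Gamma\times[d]$. The law of $S$ does not depend on $x$. For each fixed $b$, neither does the law of the whole array $s^b=(s^b(a))_{a\in\Gamma}$.

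Abort unless $|S|\le10K|\Gamma|$ and, for all $a$ and $b$,
$$s^b(a)\in B(2)\qquad\text{and}\qquad\|s^b(a)\|_x<\kappa/h. \tag{5}$$
By Markov's inequality and Lemma 6, the probability of aborting is at most
$$\frac1{10}+\frac{48|\Gamma|}d+\frac{18|\Gamma|^2h^2}{\kappa^2K},$$
which is at most $1/4$ for large $d$. When the scheme does not abort, $P_x$ consists of types of two kinds.

*First kind.* These types are the tuples $(b,u,f,g)$ with $b\in\{0,1,2\}$, $u\in\Gamma+\Gamma$ and $f,g\in B(2h^2)$. The color under $c_y$ is the slope of $(f,g)$ for $\|\cdot\|_y$, or $0$ if there is no slope.

The set $P_x$ contains $(b,u,f_u(s^b),g_u(s^b))$ for all $b$ and $u$. These vectors lie in $B(2h^2)$, by (5) and the subadditivity of $|\cdot|^{1/4}$. Give the type $(b,u,f,g)$ the weight $\Pr[f_u(s^b)=f,\ g_u(s^b)=g]$, which does not depend on $x$. These weights total at most $3(2R)^D$.

*Second kind.* These types apply the complementary-pair code of [5] to the sample, once for each home. They are the tuples $(i,j,S',\varphi)$ with $i\in[h]$, $j\in\{0,1\}$, $S'\subseteq\Gamma\times[d]$ of size at most $10K|\Gamma|$, and $\varphi:\{\pm1\}^{S'}\to\{0,1\}$. The color under $c_y$ is $i$ if $\varphi(y|_{S'})=1$, and $0$ otherwise.

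Choose $\varphi_0:\{\pm1\}^S\to\{0,1\}$ uniformly subject to $\varphi_0(x|_S)=0$. Obtain $\varphi_1$ by flipping every value except the one at $x|_S$. The set $P_x$ contains $(i,j,S,\varphi_j)$ for all $i$ and $j$. Given $S$, each $\varphi_j$ is uniform on half of all functions. So the weight $2\Pr[S=S']\,2^{-2^{|S'|}}$ suffices. These weights total at most $4h$.

Property (S2) holds by the choice of weights. Property (S1) holds because (5) gives $\|f_u(s^b)\|_x<\kappa$, and because $\varphi_j(x|_S)=0$.

For (S3), let $y\ne x$. If $\|s^b(a)\|_y\ge1/30$ for some $a$ and $b$, then by Lemma 7 the types of the first kind in $P_x$ show all $h$ colors.

Otherwise choose $a$ with $x_a\ne y_a$. By (1), $\langle x_a-y_a,x_a^+\rangle\ge d/4$. The six numbers $\langle x_a,s^b(a)\rangle$ and $\langle y_a,s^b(a)\rangle$ all have absolute value below $d/30$. Lemma 6(1) therefore gives
$$2^L\langle x_a-y_a,\rho(a)\rangle\ge d/4-6d/30>0 .$$
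Hence $x|_S\ne y|_S$, and one of $\varphi_0,\varphi_1$ equals $1$ at $y|_S$. The types of the second kind then show all $h$ colors. This proves (S3).

By (2), there are $O_D((8h^2)^{8d})$ types of the first kind. There are $d^{O_D(1)}$ of the second kind. Choose the largest $L$ with $(8h^2)^{8d}\le\sqrt m$. Then $|A|=O_D(\sqrt m)$ and $d\ge\ln m/(32\ln(8h^2))$.

The total weight is at most $7(2R)^D$. For large $m$, Lemma 5 with $M=2m$ gives a code of length at most $15(2R)^Dm$. By (1), its size is at least $(\frac12e^{d/16})^{R^D}$. Since $\ln(8h^2)=O(D^2)$, this is at least $m^{c_0R^D/D^2}$. ∎

### 5.3 The outer code

Let $J=\lceil n^{2/3}\rceil$ and $m=\lceil2n^{1/3}\rceil$. We need $2J$ subsets of $[n]$, called *groups*, such that:

- each group has at most $m$ labels;
- every set of $h$ labels intersects at least $h/2$ groups.

Put each label into one of the first $J$ groups and one of the last $J$ groups, independently and uniformly. The first property holds with probability $1-o(1)$ by Chernoff's bound. For $a<h/2$, the expected number of $h$-sets of labels that intersect exactly $a$ groups is at most
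$$n^h(2J)^a(a/J)^{2h}=O_D\bigl(n^{(2a-h)/3}\bigr)=o(1).$$
So such groups exist for large $n$. Fix them.

Take the code of Proposition 8, and a prime $Q$ between half its size and its size. If $D$ exceeds an absolute constant, then $Q\ge2J$. Index $Q$ of the codewords by $\mathbb F_Q$, and identify the groups with distinct elements of $\mathbb F_Q$.

Each polynomial $P\in\mathbb F_Q[X]$ of degree less than $h/2$ defines a schedule, with one time interval for each group $G$. In that interval the player follows the codeword $P(G)$. She interprets $H_i$ as her label $i$, and the first $|G|$ tour symbols as the labels in $G$. Other tour symbols are interpreted arbitrarily.

This family is guaranteed. Indeed, let $x,y$ be the schedules of $P\ne P'$, and let $\pi$ be any permutation. The labels $\pi(1),\dots,\pi(h)$ intersect at least $h/2$ groups, while $P$ and $P'$ agree at fewer than $h/2$ points. So some $\pi(i)$ lies in a group $G$ with $P(G)\ne P'(G)$. By the code property, the interval of $G$ contains a step with $x_t=\pi(i)$ and $y_t=i$. This is a meeting.

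For large $n$ the length is at most $2J\cdot15(2R)^Dm\le61\cdot2^{D^2+D}n$. The size is at least $Q^{h/2}\ge n^{r}$, where
$$r=c_1\frac{R^{2D-2}}{D^3}=c_1\frac{2^{2D^2-2D}}{D^3}$$
and $c_1>0$ is absolute.

Given a large $\alpha$, choose the largest $D$ with $61\cdot2^{D^2+D}\le\alpha$. Then $D\le\sqrt{\log_2\alpha}$ and $\alpha=O(2^{D^2+3D})$. Hence $r\ge\alpha^22^{-O(D)}$, which proves the upper bound for all $\alpha$ above an absolute constant. Theorem 1 covers the remaining $\alpha\ge5$, after increasing $C$. ∎

## 6. The lower bound in Theorem 2

Fix $\alpha\ge1$, and put $T=\lfloor\alpha n\rfloor$ and $h=\lfloor2\alpha\rfloor$. For a schedule $x$ of length $T$, order the labels by frequency. Let $\mathcal H(x)$ be the $h$ most used labels and $\mathcal L(x)$ the $h$ least used. Every label outside $\mathcal H(x)$ occurs at most $\Delta=T/(h+1)$ times.

The set $I(x)=\{t:x_t\in\mathcal L(x)\}$ has at most $h\alpha$ elements, so it takes at most $(T+1)^{h\alpha}$ values. For independent $x,y$ with a common law, Cauchy–Schwarz gives
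$$\Pr[I(x)=I(y)]\ge(T+1)^{-h\alpha}.$$

Fix such a pair $x,y$. With probability at least $n^{-2h}$, the permutation $\pi$ maps $\mathcal H(y)$ onto $\mathcal L(x)$ and $\mathcal L(y)$ onto $\mathcal H(x)$. Condition on this event. The players cannot meet at these $2h$ locations, because $x_t\in\mathcal L(x)$ exactly when $y_t\in\mathcal L(y)$.

The rest of $\pi$ is a uniform perfect matching between two sets of $n'=n-2h$ labels. The players fail to meet if it avoids a certain set $Z$ of at most $T$ pairs, with at most $\Delta$ pairs at each label. We bound the probability of this by a standard switching, as in [7].

Let $Z'\subset Z$ and $(a,b)\in Z\setminus Z'$. Consider a matching that avoids $Z'$ and contains $(a,b)$. It has at least $n'-2\Delta$ other pairs $(a',b')$ with $(a,b'),(a',b)\notin Z$. Exchanging partners with such a pair gives a matching that avoids $Z'$. The original matching and the chosen pair can be recovered from the result. Hence
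$$\Pr[\text{the matching contains }(a,b)\mid\text{it avoids }Z']\le\frac1{n'-2\Delta}.$$
Since $h+1>2\alpha$, we have $n'-2\Delta=\Omega_\alpha(n)$. Adding the pairs of $Z$ one at a time, the probability of avoiding $Z$ is at least $(1-1/(n'-2\Delta))^T=\Omega_\alpha(1)$. Altogether,
$$F_n(\alpha n)\ge\Omega_\alpha\bigl(n^{-h\alpha-2h}\bigr)\ge n^{-2\alpha^2-5\alpha}$$
for large $n$. ∎

## 7. The expected meeting time: proof of Theorem 4

### Monotonicity

Let $N=n+1$. An optimal strategy on $N$ locations exists, because the laws on $[N]^{\mathbb N}$ form a weakly compact set and the expected meeting time is lower semicontinuous. Fix one, and let $p_t$ be its probability of no meeting in $t$ steps. Thus $E_N=\sum_{t\ge0}p_t$.

Uniformly random moves meet in expected time $N$, whatever happened earlier. By optimality, $\sigma_t:=\sum_{u\ge t}p_u\le Np_t$. Hence $\sigma_{t+1}\le(1-1/N)\sigma_t$, and $p_t\le Ne^{-t/N}$. With $T=\lceil3N\ln N\rceil$ we get $p_T\le N^{-2}$.

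We now define a strategy on $n$ locations. A player draws a schedule from the optimal strategy on $N$ locations. At least $N/20$ labels are unused in its first $\lfloor0.95N\rfloor$ steps. Among these she picks one, called $*$, that occurs at most $k=20T/N$ times in the first $T$ steps. She uses the other $n$ labels for the real locations, and replaces each visit to $*$ by an independent uniformly random location. After step $T$ she moves uniformly at random. Let $q_t$ be the probability of no meeting in $t$ steps under this strategy.

Fix the two drawn schedules and a time $t\le T$. Write $p$ and $q$ for the conditional failure probabilities in the two games. Among the distinct label pairs $(x_u,y_u)$ with $u\le t$, let $Z$ be the set of those without a star, and let $w\le2k$ be the number of those with a star.

Let $\mu$ be a uniform matching between the two sets of unstarred labels. Let $a$ be the probability that $\mu$ contains no pair of $Z$, and $b$ the probability that it contains exactly one. In the new game, each step involving a star gives a meeting with probability $1/n$, independently. So $q\le a(1-1/n)^w$.

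A uniform matching on all $N$ labels is obtained from $\mu$ by one of $N$ equally likely operations: add $(*,*)$, or replace a pair $(i,j)\in\mu$ by $(i,*)$ and $(*,j)$. If $\mu$ avoids $Z$, each starred pair rules out at most one operation. So $p\ge a(1-w/N)$. Since $(1-1/n)^w\le1-w/N+w^2/(2n^2)$, averaging over schedules gives
$$q_t\le p_t+2k^2/n^2\qquad(t\le T). \tag{6}$$

Now suppose $t\le0.95N$. Then $w=0$ and $q=a$. If $\mu$ contains exactly one pair of $Z$, one of the operations removes it. So $p\ge a+b/N$. With $z=|Z|\le0.95N$, union bounds give $1-p\le z/N$ and, for large $n$,
$$b\ge\frac zn\Bigl(1-\frac{z-1}{n-1}\Bigr)\ge0.04\,(1-p).$$
Averaging over schedules,
$$q_t\le p_t-0.04\,(1-p_t)/N\qquad(t\le0.95N). \tag{7}$$

By [1], $E_N\le0.83N$ for large $N$. Markov's inequality then gives $p_t\le0.93$ for $t\ge0.9N$. Use (7) for $0.9N\le t\le0.95N$ and (6) for the other $t$. Since $0.05\cdot0.04\cdot0.07=1.4\cdot10^{-4}$,
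$$E_n\le\sum_{t<T}q_t+nq_T\le E_N-1.4\cdot10^{-4}+O\Bigl(\frac{\log^3n}{n}\Bigr).$$
This proves the first claim.

### Convergence

We use the survival formula of [5], in the uniform form proved in [6, Lemma 2.2]. Fix an integer $K$. In a schedule of length $Kn$, call a label *frequent* if it occurs more than $n^{2/3}$ times, and *rare* otherwise.

Consider a prefix of a pair of such schedules. Let $b_i$ count the distinct rare labels of the second player that occur against the $i$th frequent label of the first. Define $c_i$ with the players reversed. Let $z$ count the distinct pairs of rare labels that occur. The formula states that the probability of no meeting in the prefix is
$$e^{-z/n}\prod_i(1-b_i/n)\prod_i(1-c_i/n)+o(1), \tag{8}$$
uniformly over schedules and prefixes as $n\to\infty$.

Take the first $Kn$ steps of an optimal strategy on $n$ locations. Given $j\geq1$, define a strategy with labels $[n]\times[j]$ by replacing each step with $j$ steps. A frequent label $\ell$ becomes $(\ell,1)$ repeated $j$ times. A rare label $\ell$ becomes $(\ell,1),\dots,(\ell,j)$.

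Frequent labels remain frequent, and rare labels give rare labels. Passing from a prefix of length $t$ to the new prefix of length $jt$ multiplies each of $n,b_i,c_i,z$ by $j$. By (8), the two failure probabilities differ by $o(1)$ as $n\to\infty$, uniformly in $j$.

After $Kjn$ steps, continue with uniformly random moves. The original strategy fails after $Kn$ steps with probability at most $1/K$, by Markov's inequality. Therefore
$$\sup_{j\geq 1}\frac{E_{jn}}{jn}\le\frac{E_n}n+\frac1K+o(1).$$
By eventual monotonicity, the left side is at least $\limsup_mE_m/m$. Let $n\to\infty$ along a sequence realizing $\liminf E_n/n$, and then let $K\to\infty$. ∎
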